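\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[prop]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\debar}{\bar{\partial}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\osc}{osc}

\title[Regularized products of residue currents]{The modulus of continuity of regularized products of residue and principal value currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f_1,\dots,f_q$ be holomorphic sections of Hermitian vector bundles. Regularize their residue and principal value currents with independent parameters $\epsilon_1,\dots,\epsilon_q$, and multiply. For a complete intersection these products are known to be H\"older continuous up to $\epsilon=0$, with an unspecified exponent. For arbitrary sections we prove that all the products converge if and only if the divisors of the $f_j$ on their joint blow-up meet properly. In that case we determine the best common modulus of continuity in each parameter, logarithmic factor included. A complete intersection of multiplicity $\mu$ admits the exponent $1/\mu$, and no better bound in terms of $\mu$ is possible. For functions on a manifold we also treat each product separately. We find its exact modulus of continuity, and we show that it can have a non-zero limit only under the complete intersection hypothesis of Bj\"ork and Samuelsson.
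\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a holomorphic function on a complex manifold, and let $\chi$ be smooth on $[0,\infty]$ with $\chi(0)=0$ and $\chi(\infty)=1$. As $\epsilon\to0$, the smooth forms $\chi(|f|^2/\epsilon)/f$ and $\debar\chi(|f|^2/\epsilon)/f$ approach the principal value current $[1/f]$ of Herrera and Lieberman, \cite{HL}, and the residue current $\debar[1/f]$. With only one function, the error can be studied by means of Barlet's asymptotic expansions of fiber integrals, \cite{Ba}.

For several functions $f_1,\dots,f_q$ and a set $I\subseteq\{1,\dots,q\}$ one considers the product
\begin{equation}\label{scalar}
T_I(\epsilon)=\bigwedge_{i\in I}\frac{\debar\chi_i(|f_i|^2/\epsilon_i)}{f_i}\,
\prod_{i\notin I}\frac{\chi_i(|f_i|^2/\epsilon_i)}{f_i}.
\end{equation}
Coleff and Herrera, \cite{CH}, who used characteristic functions, and Passare, \cite{P}, obtained limits along special paths. With characteristic functions the unrestricted limit can fail to exist even for a complete intersection, as Passare and Tsikh showed in \cite{PT}. Samuelsson discovered that smooth cut-offs behave better. His main result, \cite[Theorem 21]{S}, gives H\"older continuity on $[0,\infty)^2$ for two factors defining a complete intersection. It allows the $f_i$ to be sections of Hermitian bundles, with $1/f_i$ replaced by the Cauchy-Fantappi\`e-Leray form of \cite{PTY,A1}. Bj\"ork and Samuelsson, \cite{BS}, proved a H\"older estimate for \eqref{scalar} with any number of factors, assuming that $(f_i)_{i\in I}$ is a complete intersection and remains one when any single further $f_k$ is added. L\"ark\"ang and Samuelsson Kalm, \cite{LS}, treated any number of sections defining a complete intersection on a reduced complex space.

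These theorems assert only that some positive exponent exists, cf.\ \cite[Remark 13]{S}, and they do not say whether their hypotheses are needed. We answer both questions by showing that the products oscillate exactly as much as certain volumes.

Consider first two functions vanishing at a point $o$. Let $V(\delta)$ be the supremum over $r>0$ of the mean volume, for $r\le|w|^2\le2r$, of the part of $\{f_2=w,\ |f_1|^2\le\delta\}$ that lies near $o$. Then $V$ is the modulus of continuity of $T_{\{2\}}$ with respect to $\epsilon_1$. For any number of sections on a reduced space we define similar volumes $V_j$, and we show that
\[
V_j(\delta)\asymp\Omega_j(\delta)=\delta^{\omega_j}\log^{\nu_j}(e+1/\delta).
\]
The rational number $\omega_j$ and the integer $\nu_j$ are given by an explicit formula on a resolution. For one function on a manifold, $\omega_1$ is the log canonical threshold, see \cite{DK}. Our main estimate, Theorem \ref{main}, is
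\begin{equation}\label{mainest}
|T_I(\epsilon).\varphi-T_I(\epsilon').\varphi|
\le C\|\varphi\|_{M}\sum_{j=1}^q\Omega_j(|\epsilon_j-\epsilon_j'|)\qquad\text{for all }I.
\end{equation}
If $\omega_j=1$, a slowly converging $\chi_j$ may cost one more logarithm. For increasing cut-offs, none of the $\Omega_j$ can be replaced by a function of smaller order.

The estimate requires only that the divisors defined by the $f_i$ on the blow-up of the product of their ideals meet properly. This is weaker than being a complete intersection, and it is also necessary for all the products to converge; Theorem \ref{criterion}. For a complete intersection of multiplicity $\mu$ we prove that $\Omega_j(\delta)\lesssim\delta^{1/\mu}$; Theorem \ref{mult}. In particular, a complete intersection of polynomials of degrees $d_1,\dots,d_q$ admits the exponent $1/(d_1\cdots d_q)$, and there are examples admitting no larger one.

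The necessity and sharpness statements just mentioned concern the family of all $T_I$. For functions on a manifold we prove them for each single product. Theorem \ref{single} gives the exact modulus of continuity of \eqref{scalar}. Theorem \ref{converse} decides when \eqref{scalar} has a limit, and it contains a converse to the theorem of Bj\"ork and Samuelsson: if the limit exists and has $o$ in its support, then their hypothesis holds at $o$. At an isolated multiple zero with \L ojasiewicz exponent $L$, the best exponent of convergence to the Coleff-Herrera current is $1/L$; Corollary \ref{loj}.

Several of our tools come from earlier work. The idea of freezing $|x^\alpha|^2/\epsilon$ and exploiting rotations is from \cite[Proposition 11]{S}. The degree argument in Proposition \ref{asymp} is also used there, in the proof of Theorem 21. Varying one parameter at a time, after moving $\debar$ away from it, is the strategy of \cite{BS}. Lemma \ref{testform} is a variant of Andersson's factorization in \cite{A2}, and Theorem \ref{converse} rests on a theorem of Vasconcelos and Hickel about Jacobians, \cite{Hi}.

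The paper is arranged as follows. Section \ref{outline} explains the method for two functions, and Section \ref{prel} introduces the volumes. Section \ref{monom} contains two lemmas on monomial integrals, which are applied on a resolution in Section \ref{compare}. The theorems on sections are proved in Section \ref{sections}, and those on single products of functions in Section \ref{functions}. In Section \ref{example} we compute the exponents for the functions of Passare and Tsikh.

\section{Outline of the argument for two functions}\label{outline}

Let $f$ and $g$ be holomorphic near $0\in\C^n$, and consider
\begin{equation}\label{two}
\int\frac{\chi_1(|f|^2/\epsilon_1)}{f}\,\frac{\debar\chi_2(|g|^2/\epsilon_2)}{g}\wedge\varphi .
\end{equation}
The operator $\epsilon_1\partial/\partial\epsilon_1$ replaces $\chi_1$ by a function that vanishes at infinity. On a suitable resolution the integrand is $\bar x^b/x^c$ times a smooth function. The numerator comes from the forms $(d\bar g/\bar g)\wedge d\bar z_K$, and the denominator from $fg$. Integration over the angles extracts a Fourier coefficient of index $b+c$, and this coefficient is $O(|x^{b+c}|)$. We may therefore replace $\bar x^b/x^c$ by $|x^b|^2$, whatever $c$ is.

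What remains is a positive integral with a meaning on $\C^n$. It is essentially the mean volume of $\{g=w,\ |f|^2\le\epsilon_1\}$ for $|w|^2\approx\epsilon_2$. Nothing has been lost, because the test form $\rho f\,dg\wedge(\ii\partial\debar|z|^2)^{n-1}$ turns the variation of \eqref{two} into a volume of the same kind. The dependence on $\epsilon_2$ is reduced to this case by an integration by parts.

\section{Preliminaries and notation}\label{prel}

Let $X$ be a reduced complex space of pure dimension $n$. Smooth forms on $X$, and their $C^M$-norms $\|\cdot\|_M$, are defined through local embeddings. We fix a smooth strictly positive $(1,1)$-form $\beta$. For $i=1,\dots,q$, let $E_i$ be a Hermitian holomorphic bundle of rank $m_i$, and let $f_i$ be a holomorphic section of $E_i^*$ whose zero set $Z_i$ is nowhere dense. Let $s_i$ be the section of $E_i$ dual to $f_i$. Following \cite{A1} we put, outside $Z_i$,
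\[
u^i=\sum_{k=1}^{m_i}u^i_k,\qquad u^i_k=\frac{s_i\wedge(\debar s_i)^{k-1}}{|f_i|^{2k}} .
\]
Then $\debar u^i_k=\delta_{f_i}u^i_{k+1}$, where $\delta_{f_i}$ is contraction with $f_i$.

A \emph{cut-off} $\chi_i$ is a real smooth function on $[0,\infty]$ that is $O(t^{m_i})$ at $0$. Smoothness at infinity refers to the variable $1/t$. We assume that $\chi_i(\infty)=1$ unless we say otherwise, and ``increasing'' means non-decreasing. Put $\psi_i(t)=t\chi_i'(t)$. This function is smooth on $[0,\infty]$, is $O(t^{m_i})$ at $0$, and vanishes at infinity. We write $\chi_i^\epsilon=\chi_i(|f_i|^2/\epsilon_i)$, and likewise $\psi_i^\epsilon$, so that $\debar\chi_i^\epsilon=\psi_i^\epsilon\,\debar\log|f_i|^2$. The products to be studied are
\[
T_I(\epsilon)=\bigwedge_{i\in I}\big(\debar\chi_i^\epsilon\wedge u^i\big)\wedge\bigwedge_{i\notin I}\chi_i^\epsilon u^i,
\qquad\epsilon\in(0,\infty)^q .
\]
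They act on test forms with values in the dual of $\Lambda(E_1\oplus\dots\oplus E_q)$. The forms $\chi_i^\epsilon u^i_k$ are smooth, and
$\debar\chi_i^\epsilon\wedge u^i_k=\debar(\chi_i^\epsilon u^i_k)-\delta_{f_i}(\chi_i^\epsilon u^i_{k+1})$.
Hence $T_I(\epsilon)$ is smooth, and
\begin{equation}\label{leibniz}
\debar T_I=\sum_{k\notin I}\pm T_{I\cup\{k\}}+L_IT_I ,
\end{equation}
where $L_I$ is a holomorphic bundle map that does not depend on $\epsilon$ or on the cut-offs.

If each $\chi_i^\epsilon$ is replaced by $|f_i|^{2\lambda}$, the resulting current continues analytically to a neighborhood of $\{\operatorname{Re}\lambda\ge0\}$, see \cite{W}. Its value at $\lambda=0$ is Wulcan's product $\bigwedge_{i\in I}R^{f_i}\wedge\bigwedge_{i\notin I}U^{f_i}$. By the \emph{scalar case} we mean that the $E_i$ are trivial line bundles with trivial metrics. Then $T_I$ is the form \eqref{scalar}.

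Let $\hat X$ be the closure of the graph of $z\mapsto([f_1(z)],\dots,[f_q(z)])$ in the fiber product of the projectivized bundles. The projection $\Pi\colon\hat X\to X$ is the blow-up of the product of the ideals of the $f_i$. Locally on $\hat X$ we have $f_i=g_if_i'$, where $g_i$ is one of the components of $f_i$ in a holomorphic frame, so that the corresponding component of $f_i'$ is $1$. The other components of the $f_i'$, together with embedding coordinates $z$ for $X$, form embedding coordinates $\zeta$ for $\hat X$. Notice that $g_i^ku^i_k$ is smooth, and that $|f_i|^2=|g_i|^2\Phi_i$ with $\Phi_i$ smooth and positive.

The divisor $Y_i=\Pi^{-1}(Z_i)$ is locally given by $g_i=0$. We say that the $Y_i$ \emph{meet properly} if, for every $J$, the set $\bigcap_{i\in J}Y_i$ is empty or has codimension $\#J$.

Let $D$ denote the Chern connection, and put
\[
\gamma_i=\ii\,\partial\log|f_i|^2\wedge\debar\log|f_i|^2,\qquad
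\sigma_i=\frac{\ii\langle Df_i,Df_i\rangle}{|f_i|^2}-\gamma_i,\qquad
\hat\beta=\beta+\sum_i\sigma_i .
\]
As a Hermitian form, $\sigma_i$ is $|f_i|^{-2}$ times the squared norm of the part of $Df_i$ orthogonal to $f_i$. It does not change when $f_i$ is replaced by $f_i'$. Thus $\hat\beta$ is smooth on $\hat X$. It is also strictly positive, since a null vector would be annihilated by $dz$ and then by all the $df_i'$. In the scalar case $\hat X=X$ and $\hat\beta=\beta$.

On the regular part of $X\setminus\bigcup Z_i$ we have the positive measures
\[
dv_J=\bigwedge_{i\in J}\gamma_i\wedge\hat\beta^{\,n-\#J},
\]
which we take to be zero if $\#J>n$. A \emph{$J$-shell} is a set of the form $\Sigma_r=\{r_i\le|f_i|^2\le2r_i,\ i\in J\}$, with $r_i>0$. For $j\notin J$ and an open set $\U$ we define
\[
V_{J,j}(\U,\delta)=\sup_r v_J\big(\U\cap\Sigma_r\cap\{|f_j|^2\le\delta\}\big),
\qquad V_j=\max_{J\not\ni j}V_{J,j}.
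\]

\begin{lemma}\label{testform}
For each $I$ and each test function $\rho$ there is a test form $\varphi_I$, supported in the support of $\rho$ and independent of $\epsilon$, such that
\[
T_I(\epsilon).\varphi_I=\int\rho\prod_{i\in I}\psi_i^\epsilon\prod_{i\notin I}\chi_i^\epsilon\,dv_I .
\]
\end{lemma}

\begin{proof}
Fix $i$ and drop it from the notation. At a point where $f\ne0$, choose an orthonormal basis $e_a$ with $f=|f|e_1^*$, and write $Df=\sum\eta_a\wedge e_a^*$. Then $s=|f|e_1$, $\debar s=\sum\bar\eta_a\wedge e_a$ and $\partial\log|f|^2=\eta_1/|f|$. Therefore
\[
\sigma=\frac{\ii}{|f|^{2}}\sum_{a>1}\eta_a\wedge\bar\eta_a,\qquad
u_k=|f|^{1-2k}e_1\wedge\Big(\sum_{a>1}\bar\eta_a\wedge e_a\Big)^{k-1}.
\]
Up to non-zero constants, pairing $u_k$ with the smooth forms $f\wedge(Df)^{k-1}$ and $(Df)^k$ thus gives $\sigma^{k-1}$ and $\partial\log|f|^2\wedge\sigma^{k-1}$. Hence pairing with smooth forms turns $\chi^\epsilon u$ into $\chi^\epsilon\sigma^{k-1}$, and $\debar\chi^\epsilon\wedge u$ into $\psi^\epsilon\gamma\wedge\sigma^{k-1}$, for any $k\le m$. Since $\sigma^m=0$, the lemma follows by expanding the power of $\hat\beta$.
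\end{proof}

\begin{lemma}\label{lelong}
The forms $\psi_i^\epsilon\gamma_i$ are smooth on $\hat X$. If the $\epsilon_i$, $i\in J$, tend to zero one at a time in a fixed order, then $\bigwedge_{i\in J}\psi_i^\epsilon\gamma_i$ tends to $(2\pi)^{\#J}[\Gamma_J]$, where $\Gamma_J$ is an effective, possibly zero, cycle of codimension $\#J$. If the $Y_i$, $i\in J$, meet properly, then the support of $\Gamma_J$ is $\bigcap_{i\in J}Y_i$.
\end{lemma}

\begin{proof}
The form $\psi_i^\epsilon\gamma_i$ is a smooth function times $\ii\xi\wedge\bar\xi$, where $\xi=dg_i+g_i\partial\log\Phi_i$. So it is smooth, and it vanishes on every subvariety of $Y_i$. Let $\Gamma$ be an irreducible variety not contained in $Y_i$. We have
\[
\psi_i^\epsilon\gamma_i=\ii\partial\big(\chi_i^\epsilon\,\debar\log|f_i|^2\big)-\chi_i^\epsilon\,\ii\partial\debar\log\Phi_i ,
\]
and $\debar\log|f_i|^2$ is locally integrable on a resolution of $\Gamma$. By dominated convergence, $\psi_i^\epsilon\gamma_i\wedge[\Gamma]$ tends to $\ii\partial\debar(\log|g_i|^2[\Gamma])$. By the Poincar\'e-Lelong formula this is $2\pi$ times the divisor of $g_i$ on $\Gamma$. The lemma follows by iteration.
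\end{proof}

\section{Estimates of monomial integrals}\label{monom}

In this section $\Delta$ is the closed unit polydisc in $\C^n$, with Lebesgue measure $dV$. We write $\one=(1,\dots,1)$, and $\one_F$ for the indicator vector of a set $F$ of indices. The first lemma is a sharp form of the anti-symmetry argument of \cite{S}.

\begin{lemma}\label{fourier}
Let $b,c\in\mathbb Z^n$ and $\alpha_i\in\N^n$, and let $\Psi_i$ be smooth and positive on $\Delta$. Let $G_i\in C^\infty([0,\infty])$ vanish to order at least $k_i\ge0$ at zero and at least $d_i\ge0$ at infinity. Put $w_i(t)=t^{k_i}/(1+t)^{k_i+d_i}$ and $M=\sum_l|b_l+c_l|$. Then
\[
\Big|\int_\Delta\frac{\bar x^b}{x^c}\,\phi\prod_iG_i\Big(\frac{\Psi_i|x^{\alpha_i}|^2}{\epsilon_i}\Big)dV\Big|
\le C\|\phi\|_M\int_\Delta|x^b|^2\prod_iw_i\Big(\frac{|x^{\alpha_i}|^2}{\epsilon_i}\Big)dV
\]
whenever the integral on the left converges absolutely. The constant does not depend on $\epsilon$ or on the smooth function $\phi$.
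\end{lemma}

\begin{proof}
For a smooth function $H$ on $\Delta$ and $k=b+c$, let
\[
h(r)=\int_{[0,2\pi]^n}H(r_1e^{\ii\theta_1},\dots,r_ne^{\ii\theta_n})\,e^{-\ii k\cdot\theta}\,d\theta .
\]
On $r_l=0$, the $s$-th derivative of $H(re^{\ii\theta})$ with respect to $r_l$ is a trigonometric polynomial in $\theta_l$ of degree at most $s$. Hence $\partial_{r_l}^sh=0$ on $r_l=0$ for $s<|k_l|$. Taylor's formula, applied in one variable at a time, gives
\begin{equation}\label{coef}
|h(r)|\lesssim\|H\|_M\prod_lr_l^{|k_l|}\le\|H\|_M\,r^{b+c}.
\end{equation}

For fixed $t_i>0$ put $H_t(x)=\phi(x)\prod G_i(t_i\Psi_i(x))$. The operator $t\,d/dt$ preserves smoothness on $[0,\infty]$ and does not lower the order of vanishing at either end. So all the functions $(t\,d/dt)^sG_i$ are $O(w_i)$. Since $w_i(t\Psi_i)\asymp w_i(t)$, the chain rule shows that $\|H_t\|_M\lesssim\|\phi\|_M\prod w_i(t_i)$, uniformly in $t$.

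On the torus with radii $r$, the integrand in the lemma equals $r^{b-c}e^{-\ii k\cdot\theta}H_t$, where $t_i=r^{2\alpha_i}/\epsilon_i$. By \eqref{coef}, its integral over the angles is at most a constant times $\|\phi\|_Mr^{2b}\prod w_i(t_i)$. It remains to integrate in $r$.
\end{proof}

\begin{lemma}\label{poly}
Let $a$ and $\alpha_i$, $i\in J$, belong to $\N^n$. Assume that the vectors $(\alpha_{il})_{i\in J}$, for those $l$ with $a_l=0$, are linearly independent. Let $v$ be the restriction of $|x^{a-\one}|^2dV$ to a polydisc $\Delta'\subseteq\Delta$ centered at $0$, and let $\Sigma_r=\{r_i\le|x^{\alpha_i}|^2\le2r_i,\ i\in J\}$. Then $v(\Sigma_r)$ is bounded uniformly in $r$.

Given also $\alpha_0\in\N^n\setminus\{0\}$, put
\begin{equation}\label{recipe}
\omega=\min_{\alpha_{0l}>0}\frac{a_l}{\alpha_{0l}},\qquad
F=\{l;\ a_l=\omega\alpha_{0l}\},\qquad
\nu=\#F-\rank A,
\end{equation}
where $A$ is the matrix $(\alpha_{il})$ with $i\in J\cup\{0\}$ and $l\in F$. Then
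\[
\sup_rv\big(\Sigma_r\cap\{|x^{\alpha_0}|^2\le\delta\}\big)\asymp\delta^\omega\log^\nu(e+1/\delta),\qquad0<\delta\le1 .
\]
\end{lemma}

\begin{proof}
In the variables $y_l=-\log|x_l|^2\ge0$ the measure is a constant times $e^{-a\cdot y}dy$. On $\Sigma_r$, each $\alpha_i\cdot y$ with $i\in J$ is confined to an interval of length $\log2$. Integrate first in the $y_l$ with $a_l=0$. By the independence, these range over a set of uniformly bounded volume. In the other variables the density decays exponentially, so $v(\Sigma_r)$ is bounded. This also gives the upper bound when $\omega=0$.

Suppose that $\omega>0$, and consider the part of $\Sigma_r$ where $t\le\alpha_0\cdot y\le t+1$. There $e^{-a\cdot y}\le e^{-\omega t}e^{-(a-\omega\alpha_0)\cdot y}$. The indices $l\in F$ with $\alpha_{0l}=0$ have $a_l=0$. They are therefore contained in a set $B\subseteq F$ that indexes a basis of the column space of $A$. When the other variables are fixed, the $y_l$ with $l\in B$ range over a set of bounded volume. The $\nu$ variables with $l\in F\setminus B$ have $\alpha_{0l}\ge1$, so they lie in $[0,t+1]$. In the variables with $l\notin F$ we have exponential decay. The part in question thus has measure $O(e^{-\omega t}(1+t)^\nu)$. Summing over $t\in\log(1/\delta)+\N$ gives the upper bound.

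For the lower bound we may assume that $t=\log(1/\delta)$ is large. Choose $R\ge0$ so that $\Delta'$ contains the set where all $y_l\ge R$, and put $\tau=t/(\alpha_0\cdot\one_F)$. Consider the points
\[
y=R\one+\tau\one_F+\xi+\eta,\qquad\xi\in\ker A\subseteq\R^F,\quad|\xi|\le\tau,\quad\eta\in[0,1]^n .
\]
They fill a set of volume $\gtrsim t^\nu$ on which $y_l\ge R$, $\alpha_0\cdot y\ge t$ and $a\cdot y=\omega t+O(1)$. Each $\alpha_i\cdot y$ has bounded oscillation on this set, so the set is covered by a bounded number of the $\Sigma_r$. One of these carries mass $\gtrsim e^{-\omega t}t^\nu$.
\end{proof}

\section{Comparison with volumes}\label{compare}

Fix a point $o\in X$. A section that does not vanish at $o$ contributes to $T_I$ a factor which, near $o$, is smooth in $(z,\epsilon_i)$ up to $\epsilon_i=0$. Such a factor can be absorbed in the test form. \emph{In all statements about the point $o$ we therefore assume that every $f_i$ vanishes at $o$.}

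By Hironaka's theorem, \cite{H}, each point of $\Pi^{-1}(o)$ has a neighborhood $W$ and a modification $\pi\colon\tilde W\to W$, with $\tilde W$ smooth, such that the following holds in suitable coordinates $x$ centered at any point of $\tilde W$. Each $g_i$ is a monomial $x^{\alpha_i}$ times a unit. For each $J$, the coefficients of the $n$-forms
\[
\eta_{J,K}=\bigwedge_{i\in J}\frac{dg_i}{g_i}\wedge d\zeta_K,\qquad\#K=n-\#J,
\]
either all vanish identically, in which case we disregard $J$, or generate the same fractional ideal as a monomial $x^{a_J-\one}$. Here $a_J\in\N^n$, because the poles are logarithmic.

By a \emph{chart} we mean such a coordinate polydisc, rescaled to $\Delta$ and centered at a point over $o$. By compactness and partitions of unity there is a finite system of charts such that any integral over a small neighborhood of $o$ is a sum of integrals over these charts, with smooth weights. The charts may be chosen to lie over any given neighborhood of $o$.

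Define $\gamma_i^0$ and $v_J^0$ on $W$ like $\gamma_i$ and $v_J$, with the same $\hat\beta$ but with $\log|g_i|^2$ in place of $\log|f_i|^2$. Since $\log\Phi_i$ is smooth, we have $\gamma_i\le2\gamma_i^0+C\hat\beta$ and $\gamma_i^0\le2\gamma_i+C\hat\beta$. Since $\hat\beta\asymp\ii\partial\debar|\zeta|^2$, we obtain in each chart
\begin{equation}\label{measures}
dv_J^0\asymp|x^{a_J-\one}|^2dV,\qquad
v_J\lesssim\sum_{J'\subseteq J}v^0_{J'},\qquad
v_J^0\lesssim\sum_{J'\subseteq J}v_{J'}.
\end{equation}
In the scalar case $v_J^0=v_J$.

The next proposition requires no assumption on how the zero sets intersect.

\begin{prop}\label{dom}
Drop the condition $\chi_i(\infty)=1$, and suppose that $\chi_i$ vanishes to order at least $d_i\ge0$ at infinity for $i\notin I$. Given a neighborhood $\U$ of $o$, there are $C$, $M$ and a neighborhood $\U_0$ of $o$ such that
\[
|T_I(\epsilon).\varphi|\le C\|\varphi\|_M\sum_{J\subseteq I}\int_\U
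\prod_{i\in I}\frac{\epsilon_i|f_i|^2}{(|f_i|^2+\epsilon_i)^2}
\prod_{i\notin I}\Big(\frac{\epsilon_i}{|f_i|^2+\epsilon_i}\Big)^{d_i}dv_J
\]
for all $\epsilon$ and all test forms $\varphi$ in $\U_0$. In the scalar case only the term $J=I$ is needed.
\end{prop}

\begin{proof}
On $W$, the form $T_I(\epsilon)\wedge\varphi$ is a sum of terms
\[
\frac{\prod_{i\in I}\psi_i^\epsilon\prod_{i\notin I}\chi_i^\epsilon}{g_1^{\ell_1}\cdots g_q^{\ell_q}}
\bigwedge_{i\in I}\Big(\frac{d\bar g_i}{\bar g_i}+\debar\log\Phi_i\Big)\wedge\xi,\qquad1\le\ell_i\le m_i,
\]
where $\xi$ is smooth and $\|\xi\|_M\lesssim\|\varphi\|_M$. We expand the wedge product as a sum of the forms $\bar\eta_{J,K}$, $J\subseteq I$, multiplied by smooth $(n,0)$-forms. In the scalar case $\Phi_i=1$, and only $J=I$ occurs.

In a chart over $\U$, each resulting term gives an integral as in Lemma \ref{fourier}. Here $b=a_J-\one$ and $c=\sum\ell_i\alpha_i$, while $G_i=\psi_i$ for $i\in I$ and $G_i=\chi_i$ otherwise. The integral converges absolutely, because $G_i(t)=O(t^{m_i})$ and $b_l\ge-1$. We apply the lemma with $w_i(t)=t/(1+t)^2$ for $i\in I$ and $w_i(t)=(1+t)^{-d_i}$ for $i\notin I$. Since $|x^{\alpha_i}|\asymp|f_i|$, the estimate follows from \eqref{measures}.
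\end{proof}

Fix a finite system of charts. For $j\notin J$, apply \eqref{recipe} in each chart with $a=a_J$ and $\alpha_0=\alpha_j$. Among the resulting functions $\delta^\omega\log^\nu(e+1/\delta)$, let $\Omega_{J,j}$ be the one that is largest for small $\delta$. Let
\[
\Omega_j(\delta)=\delta^{\omega_j}\log^{\nu_j}(e+1/\delta)
\]
be the largest, in the same sense, of the $\Omega_{J,j}$ with $J\not\ni j$. Then $\omega_j$ is rational and $0\le\nu_j\le n-1$. These numbers do not involve the metrics, and by the next proposition they do not depend on the charts.

\begin{prop}\label{asymp}
Let $\U$ be a sufficiently small neighborhood of $o$.
\begin{itemize}
\item[(a)] For every $J$, the masses $v_J(\U\cap\Sigma_r)$ of the $J$-shells are bounded.
\item[(b)] We have $V_j(\U,\delta)\asymp\Omega_j(\delta)$ for $0<\delta\le1$, and $\omega_j\le1$. If the $Y_i$ meet properly over a neighborhood of $o$, then $\omega_j>0$.
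\item[(c)] In the scalar case, suppose that $j\notin J$ and that the $f_i$, $i\in J\cup\{j\}$, define a complete intersection at $o$. Then $V_{J,j}(\U,\delta)\asymp\Omega_{J,j}(\delta)$ for $0<\delta\le1$, and the exponent of $\Omega_{J,j}$ lies in $(0,1]$.
\end{itemize}
\end{prop}

\begin{proof}
We first verify the hypothesis of Lemma \ref{poly} for $a=a_J$. At the center of a chart, some $\eta_{J,K}$ is a unit times $x^{a-\one}dx$. Consider the square matrix with rows $(x_l\partial_{x_l}g_i/g_i)_l$, $i\in J$, and $(x_l\partial_{x_l}\zeta_k)_l$, $k\in K$. Its determinant is a unit times $x^a$. So it does not vanish identically on the subspace where $x_l=0$ for all $l$ with $a_l=0$. On this subspace, the column with such an index $l$ consists of $(\alpha_{il})_{i\in J}$ followed by zeros. These vectors are therefore independent.

A shell defined by the $|f_i|$ is covered by a bounded number of shells defined by the $|x^{\alpha_i}|$, and conversely. Moreover, a $J$-shell lies in a $J'$-shell when $J'\subseteq J$. Hence Lemma \ref{poly} and \eqref{measures} give (a) and the asymptotic formulas in (b) and (c). The lower bounds hold for every $\U$, because the charts are centered over $o$.

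Next assume that the divisors with indices in $J\cup\{j\}$ meet properly, and suppose that $\omega=0$ in some chart. Then some $\eta_{J,K}$ has a pole along a hyperplane $H=\{x_l=0\}$ with $\alpha_{jl}>0$. Let $J'=\{i\in J;\ \alpha_{il}>0\}$. The image of $H$ lies in $Y_j\cap\bigcap_{i\in J'}Y_i$, which has dimension less than $n-\#J'$. Near a generic point of $H$, the form
\[
\xi=\bigwedge_{i\in J\setminus J'}\frac{dg_i}{g_i}\wedge d\zeta_K
\]
is the pull-back of a holomorphic form of degree $n-\#J'$. Its restriction to $H$ must thus vanish. It follows that $(dx_l/x_l)\wedge\xi$ is holomorphic there, and hence so is $\eta_{J,K}$. This contradiction shows that the exponents are positive.

Finally, $|f_j|^2\gamma_j\lesssim\hat\beta$, so $dv_J\gtrsim|f_j|^2dv_{J\cup\{j\}}$. Take $J=\emptyset$ in case (b), and the given $J$ in case (c). Choose increasing cut-offs with $\psi_i$ supported in $[1,2]$, and a test function $\rho\ge0$ in $\U$ with $\rho(o)>0$. Then
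\[
V_{J,j}(\U,2\epsilon_j)\gtrsim\epsilon_j\int\rho\prod_{i\in J\cup\{j\}}\psi_i^\epsilon\,dv_{J\cup\{j\}} .
\]
Let the parameters tend to zero one at a time, with $\epsilon_j$ last. By Lemma \ref{lelong} the integral has a positive limit. Thus $V_{J,j}(\U,\delta)\gtrsim\delta$ for small $\delta$, and the exponents are at most $1$.
\end{proof}

We record a covering argument for later use. If $\chi_i$ is increasing, then $\psi_i\ge0$, and $\psi_i$ is bounded below on some interval in $(0,\infty)$. A bounded number of dilates of this interval cover $[1,2]$. For increasing cut-offs there is consequently a finite set $\Lambda\subset(0,\infty)^J$ such that, for all $r$,
\begin{equation}\label{cover}
\sum_{\lambda\in\Lambda}\prod_{i\in J}\psi_i\Big(\frac{|f_i|^2}{\lambda_ir_i}\Big)\ge c>0\qquad\text{on }\Sigma_r .
\end{equation}

\section{Products of Cauchy-Fantappi\`e-Leray type currents}\label{sections}

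Given a current-valued continuous function $T$ on $[0,\infty)^q$, put
\[
\osc_j(T,\varphi,\delta)=\sup|T(\epsilon).\varphi-T(\epsilon').\varphi| .
\]
The supremum is over all $\epsilon,\epsilon'\in[0,1]^q$ with $\epsilon_j=\delta$, $\epsilon_j'=0$, and $\epsilon_i=\epsilon_i'$ for $i\ne j$.

\begin{thm}\label{main}
Assume that the $Y_i$ meet properly over a neighborhood of $o$. For those $j$ with $\omega_j=1$, assume also that $\chi_j(t)=1+O(t^{-2})$ at infinity.
\begin{itemize}
\item[(a)] Near $o$, every $T_I$ extends continuously to $[0,\infty)^q$, and
\[
T_I(0)=\bigwedge_{i\in I}R^{f_i}\wedge\bigwedge_{i\notin I}U^{f_i}.
\]
There are $C$ and $M$ such that \eqref{mainest} holds for all $\epsilon,\epsilon'\in[0,\infty)^q$ and all test forms in a fixed neighborhood of $o$.
\item[(b)] If the cut-offs are increasing, then every neighborhood of $o$ supports test forms $\varphi_I$ such that, for every $j$ and all small $\delta$,
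\[
\max_I\osc_j(T_I,\varphi_I,\delta)\asymp\Omega_j(\delta).
\]
\end{itemize}
If the extra assumption on $\chi_j$ is dropped, then {\rm(a)} holds with $\nu_j+1$ in place of $\nu_j$ for those $j$ with $\omega_j=1$.
\end{thm}

\begin{proof}
Fix $j$. Let $\tilde T_I$ be obtained from $T_I$ by replacing $\chi_j$ with a cut-off that vanishes to order at least $d\ge1$ at infinity. We claim that, for every $I$,
\begin{equation}\label{key}
|\tilde T_I(\epsilon).\varphi|\lesssim\|\varphi\|_M\sum_{k\ge0}2^{-dk}V_j(\U,2^k\epsilon_j).
\end{equation}
Suppose first that $j\notin I$, and apply Proposition \ref{dom}. In the term with index $J$, split $\U$ into the $J$-shells with $r_i=2^{k_i}\epsilon_i$, $k_i\in\mathbb Z$. On such a shell the product over $I$ is $O(\prod_{i\in J}2^{-|k_i|})$, which is summable. Furthermore, $(\epsilon_j/(|f_j|^2+\epsilon_j))^d$ is at most a constant times the sum of $2^{-dk}$ over those $k\ge0$ for which $|f_j|^2\le2^k\epsilon_j$. This gives \eqref{key}. If $j\in I$, we apply \eqref{leibniz} to $\tilde T_{I\setminus\{j\}}$. It expresses $\tilde T_I$ through $\debar\tilde T_{I\setminus\{j\}}$ and products whose index sets do not contain $j$. By Stokes' theorem the claim follows, with $M$ increased by one.

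By Proposition \ref{asymp}, $V_j$ is bounded and $V_j\lesssim\Omega_j$. Also $\Omega_j(2^k\delta)\le2^{k\omega_j}\Omega_j(\delta)$. The sum in \eqref{key} is therefore $O(\Omega_j(\epsilon_j))$ if $d>\omega_j$. If $d=\omega_j=1$, it is $O(\Omega_j(\epsilon_j)\log(e+1/\epsilon_j))$, which accounts for the last sentence of the theorem.

The operator $\epsilon_j\partial/\partial\epsilon_j$ replaces $\chi_j$ by $-\psi_j$. For this function we can take $d=1$ in all cases, and $d=2$ under the extra assumption. Hence
\[
\Big|\frac{\partial}{\partial\epsilon_j}T_I(\epsilon).\varphi\Big|\lesssim\|\varphi\|_M\frac{\Omega_j(\epsilon_j)}{\epsilon_j},
\]
uniformly in the other parameters. Since $0<\omega_j\le1$, the function $\Omega_j(t)/t$ is non-increasing, and its integral over $(0,h)$ is $O(\Omega_j(h))$. Changing one parameter at a time, we obtain \eqref{mainest} on $(0,\infty)^q$, and with it the continuous extension.

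The difference of two choices of $\chi_j$ vanishes at infinity. So \eqref{key} shows that $T_I(0)$ does not depend on the cut-offs. To identify it, let all of them equal one function $\chi$ that is $0$ near $0$ and $1$ near $\infty$. For $\operatorname{Re}\lambda>0$ we have
\[
\int_0^\infty\chi(t/s)\,\lambda s^{\lambda-1}ds=c(\lambda)t^\lambda,\qquad c(\lambda)=\int_0^\infty s^{-\lambda}\chi'(s)\,ds .
\]
Thus the analytic function that defines Wulcan's product satisfies
\[
c(\lambda)^q\cdot(\text{its value at }\lambda)=\int_{(0,\infty)^q}T_I(\epsilon).\varphi\,\prod_i\lambda\epsilon_i^{\lambda-1}d\epsilon_i .
\]
This holds for large $\operatorname{Re}\lambda$ by Fubini's theorem. It persists for $\operatorname{Re}\lambda>0$, because $T_I(\epsilon).\varphi$ is continuous with compact support in $[0,\infty)^q$. As $\lambda\to0^+$, we have $c(\lambda)\to1$, and the right hand side tends to $T_I(0).\varphi$. This proves (a).

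For (b), take $\rho\ge0$ with small support and equal to $1$ on a neighborhood $\U$ of $o$. Let $\varphi_I$ be given by Lemma \ref{testform}. Let $j\notin J$, and let $\epsilon_i\to0$ for $i\notin J\cup\{j\}$. For any $\epsilon_i\in(0,1]$, $i\in J$, we get
\[
\osc_j(T_J,\varphi_J,\delta)\ge\int\rho\,\big(1-\chi_j(|f_j|^2/\delta)\big)\prod_{i\in J}\psi_i^\epsilon\,dv_J .
\]
The integrand is non-negative, and $1-\chi_j\ge1/2$ on some interval $[0,c]$. If $\U$ is small, then every shell $\Sigma_r$ that meets $\U$ has $\lambda_ir_i\le1$ in \eqref{cover}. Hence $\osc_j(T_J,\varphi_J,\delta)\gtrsim V_{J,j}(\U,c\delta)$. Taking the maximum over $J$ and using Proposition \ref{asymp} we obtain the lower bound. The upper bound is contained in (a).
\end{proof}

\begin{remark}
Both conditions on the cut-offs are needed, already for one function in $\C$. For $f=z$ and $\chi(t)=t/(t+1)$, the integral of $1-\chi^\epsilon$ over a disc has the order $\epsilon\log(1/\epsilon)$. For $f=z^2$, the term of order $\epsilon^{1/2}$ is proportional to $\int t^{1/2}\chi'(t)\,dt$, which may vanish if $\chi$ is not monotone.
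\end{remark}

The next theorem is global on $X$, and the cut-offs are arbitrary.

\begin{thm}\label{criterion}
The following are equivalent.
\begin{itemize}
\item[(a)] The divisors $Y_1,\dots,Y_q$ meet properly.
\item[(b)] For all $I$ and $\varphi$, the function $T_I(\epsilon).\varphi$ has a H\"older continuous extension to $[0,1]^q$.
\item[(c)] For all $I$ and $\varphi$, the function $T_I(\epsilon).\varphi$ has a limit as $\epsilon\to0$.
\end{itemize}
When $q=2$ it is enough to require {\rm(c)} for the single product $\chi_1^\epsilon u^1\wedge\debar\chi_2^\epsilon\wedge u^2$.
\end{thm}

\begin{proof}
Theorem \ref{main} and a partition of unity show that (a) implies (b), and (b) clearly implies (c).

Suppose that (a) fails. Take a minimal set of indices whose divisors have an intersection of too large dimension, and write it as $J\cup\{j\}$ with $j\notin J$. When $q=2$ we can take $J=\{2\}$. The $Y_i$, $i\in J$, meet properly, and some component of their intersection lies in $Y_j$. Choose a test function $\rho\ge0$ on $X$ whose pull-back is not identically zero on that component, and let $\varphi_J$ be given by Lemma \ref{testform}.

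In $T_J(\epsilon).\varphi_J$, let first the $\epsilon_i$ with $i\notin J$ tend to zero, and then those with $i\in J$, one at a time. By Lemma \ref{lelong} the limit is
\[
(2\pi)^{\#J}\int_{\Gamma_J}\rho\,\hat\beta^{\,n-\#J}.
\]
Now use the same order, except that $\epsilon_j$ tends to zero last. Since $\chi_j(0)=0$, the components of $\Gamma_J$ that lie in $Y_j$ are then omitted from the integral. The two iterated limits differ, so (c) fails.
\end{proof}

\begin{remark}
Condition (a) holds for arbitrary sections depending on separate groups of variables, since $\hat X$ is then a product. It cannot be read off from the dimensions of the zero sets in $X$. For instance, $f_1=(z_1^2,z_1z_2)$ and $f_2=z_2$ vanish on transversal lines in $\C^2$, but $\hat X$ is the blow-up of the origin, and its exceptional curve lies in $Y_1\cap Y_2$. The implication from (a) to (b), without information on the exponent, is close to what one gets by applying \cite{LS} on $\hat X$.
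\end{remark}

Suppose that a tuple $h$ of functions defines a complete intersection at $o$. Its \emph{multiplicity} is the least local degree of a finite germ $(h,h')\colon(X,o)\to(\C^n,0)$. It is a standard fact that this minimum is the multiplicity at $o$ of the zero cycle of $h$, and that it is attained when $h'$ consists of generic linear forms, see \cite{Ch,Fu}. By the definition, a subtuple of $h$ has at most the multiplicity of $h$.

\begin{thm}\label{mult}
Assume that $f=f_1\oplus\dots\oplus f_q$ defines a complete intersection of multiplicity $\mu$ at $o$. Then the $Y_i$ meet properly over a neighborhood of $o$, and $\Omega_j(\delta)\lesssim\delta^{1/\mu}$ for $\delta\le1$. Consequently, for test forms supported near $o$,
\[
|T_I(\epsilon).\varphi-T_I(\epsilon').\varphi|\le C\|\varphi\|_M|\epsilon-\epsilon'|^{1/\mu},\qquad\epsilon,\epsilon'\in[0,1]^q .
\]
Here the cut-offs are arbitrary if $\mu\ge2$, and they are $1+O(t^{-2})$ at infinity if $\mu=1$.
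\end{thm}

\begin{proof}
Let $(f,h')$ be finite of degree $\mu$ at $o$, and let $y\in\Pi^{-1}(o)$. Consider the map from a neighborhood of $y$ to $\C^n$ whose components are the $g_i$, the components of the $f_i'$ other than those normalized to $1$, and $h'$. Each of its fibers is mapped injectively by $\Pi$ into a fiber of $(f,h')$. It is therefore finite of degree at most $\mu$ at $y$. Hence every subtuple of $(g_1,\dots,g_q)$ is a complete intersection of multiplicity at most $\mu$ at $y$. In particular the $Y_i$ meet properly near $\Pi^{-1}(o)$.

Let $j\notin J$. By \eqref{measures} and compactness, it suffices to show that near $y$ the $v_J^0$-measure of
\begin{equation}\label{set}
\{|g_j|^2\le\delta\}\cap\{r_i\le|g_i|^2\le2r_i,\ i\in J\}
\end{equation}
is $O(\delta^{1/\mu})$, uniformly in $r$. Center the coordinates $\zeta$ at $y$ and make a generic linear change. Then, for all $K$ with $\#K=n-\#J$ and all $k\in K$, the map $P_K=(g_J,\zeta_K)$ is finite at $y$, and $(g_J,g_j,\zeta_{K\setminus\{k\}})$ is finite of degree at most $\mu$. The measure $v_J^0$ is comparable to the sum over $K$ of the pull-backs under $P_K$ of
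\begin{equation}\label{model}
\prod_{i\in J}|w_i|^{-2}\,dV(w,\zeta_K).
\end{equation}

Fix $K$ and $k\in K$. Represent $P_K$ as a branched covering of a small polydisc, with $P_K^{-1}(0)=\{y\}$ and $|g_j|\le1$. The product $N$ of the values of $g_j$ over the fibers is holomorphic on the polydisc, and $|N\circ P_K|\le|g_j|$. The divisor of $N$ is the push-forward of the divisor of $g_j$. By the projection formula, the order of $N$ along the $\zeta_k$-axis is thus the local degree of $(g_J,g_j,\zeta_{K\setminus\{k\}})$. By the Weierstrass preparation theorem, $N$ is near $0$ a unit times a monic polynomial in $\zeta_k$ of degree at most $\mu$.

When the other variables are fixed, the image of \eqref{set} is therefore covered by $\mu$ discs of radius $O(\delta^{1/(2\mu)})$ in the $\zeta_k$-plane. The integral of $|w_i|^{-2}$ over $r_i\le|w_i|^2\le2r_i$ does not depend on $r_i$. So the image has measure $O(\delta^{1/\mu})$ with respect to \eqref{model}. Since $P_K$ has finite degree, the bound on $\Omega_j$ follows. The last estimate is then given by Theorem \ref{main}.
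\end{proof}

\begin{remark}
For a complete intersection of polynomials of degrees $d_1,\dots,d_q$, B\'ezout's theorem gives $\mu\le d_1\cdots d_q$. Consider in $\C^q$ the functions
\[
f_1=z_1^{d_1},\qquad f_i=z_{i-1}-z_i^{d_i},\quad2\le i\le q,
\]
and let $J=\{2,\dots,q\}$. The curve $f_J=0$ is smooth with coordinate $z_q$, and on it $f_1=z_q^\mu$ with $\mu=d_1\cdots d_q$. For increasing $\chi_1$, Lemmas \ref{testform} and \ref{lelong} show that $\osc_1(T_J,\varphi_J,\delta)$ is at least a constant times the area of a disc $|z_q|^{2\mu}\le c\delta$. Hence the exponent $1/\mu$ cannot be increased.
\end{remark}

\section{Single products of functions}\label{functions}

We now consider the scalar case near $o=0\in\C^n$, with $\beta=\ii\partial\debar|z|^2$, and we fix $I$. Write $f_J=(f_i)_{i\in J}$ and $Z_J=f_J^{-1}(0)$, and put
\[
R_J(\epsilon)=\bigwedge_{i\in J}\frac{\debar\chi_i^\epsilon}{f_i},\qquad
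S_J(\epsilon)=\bigwedge_{i\in J}\psi_i^\epsilon\gamma_i .
\]
The form $S_J(\epsilon)$ is smooth and closed, and it equals $R_J(\epsilon)\wedge\bigwedge_{i\in J}df_i$ up to a non-zero constant. Let $\mathcal J$ be the collection of all $J\supseteq I$ with $\#J\le\#I+1$. The hypothesis of Bj\"ork and Samuelsson is
\begin{equation}\label{CI}
f_J\text{ defines a complete intersection at }o\text{ for every }J\in\mathcal J.
\end{equation}

\begin{thm}\label{single}
Assume \eqref{CI}, and let $\Omega_j^I$ be the largest, for small $\delta$, of the functions $\Omega_{J\setminus\{j\},j}$ with $j\in J\in\mathcal J$. Then part {\rm(a)} and the last sentence of Theorem \ref{main} hold for $T_I$, with $\Omega_j^I$ and its exponents in place of $\Omega_j$, $\omega_j$ and $\nu_j$.

If the cut-offs are increasing and equal to $1$ near infinity, then for each $j$ there is a test form $\varphi$, supported arbitrarily close to $o$, such that $\osc_j(T_I,\varphi,\delta)\asymp\Omega_j^I(\delta)$ for small $\delta$.
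\end{thm}

\begin{proof}
In the scalar case Proposition \ref{dom} has only one term. So the proof of \eqref{key} involves only the volumes $V_{J\setminus\{j\},j}$ with $j\in J\in\mathcal J$. The first assertion now follows as before, by Proposition \ref{asymp}(c).

Let $j\in J\in\mathcal J$. We obtain $\pm R_J$ from $T_I$ by multiplying by the $f_i$ with $i\notin J$, putting $\epsilon_i=0$ for these $i$, and applying $\debar$ if $J\ne I$. It is therefore enough to find a test form $\theta$ with $\osc_j(S_J,\theta,\delta)\gtrsim\Omega_{J\setminus\{j\},j}(\delta)$.

We use a construction of Chern-Levine-Nirenberg type. Let $d=n-\#J$. Choose linear coordinates and a small open ball $B$ centered at $0$ such that $Z_J\cap\bar B\cap\{z_K=0\}=\{0\}$ whenever $\#K=d$. Put
\[
\theta_K=\rho_K(z_K)\bigwedge_{k\in K}\ii\,dz_k\wedge d\bar z_k .
\]
Here $\rho_K\ge0$ equals $1$ near $0$, and its support is so small that $Z_J\cap\bar B\cap\operatorname{supp}\theta_K\subset\frac12B$. Let $\rho$ be a test function in $B$ that is $1$ on $\frac12B$, and let $\theta=\rho|z|^2\sum_K\theta_K$. Near each point of $Z_J$, the form $\ii\partial\debar\theta$ is either zero or equal to $\beta\wedge\sum\theta_K$. Near $0$ it is a positive multiple of $\beta^{d+1}$.

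Put $H(t)=\int_t^\infty(1-\chi_j(s))\,ds/s\ge0$. By the Poincar\'e-Lelong formula,
\[
\ii\partial\debar H(|f_j|^2/\epsilon_j)=\psi_j^\epsilon\gamma_j-2\pi[f_j=0].
\]
If $\epsilon'$ is obtained from $\epsilon$ by putting $\epsilon_j=0$, then Lemma \ref{lelong} gives
\[
S_J(\epsilon).\theta-S_J(\epsilon').\theta=\int H(|f_j|^2/\epsilon_j)\,S_{J\setminus\{j\}}(\epsilon)\wedge\ii\partial\debar\theta .
\]
For small $\epsilon$ the integrand is supported close to $Z_J$, so it is non-negative. Moreover $H\ge1$ on some interval $[0,c]$. By \eqref{cover} we get $\osc_j(S_J,\theta,\delta)\gtrsim V_{J\setminus\{j\},j}(\U,c\delta)$ if $\U$ is small enough. Proposition \ref{asymp}(c) completes the proof.
\end{proof}

Condition \eqref{CI} cannot be necessary for convergence in every case, since $T_I$ vanishes identically if, for instance, two of the $f_i$ with $i\in I$ coincide. The exceptional cases turn out to be described by the condition
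\begin{equation}\label{degenerate}
\bigwedge_{i\in I}\ii\partial\debar\log(|f_i|^2+\epsilon_i)\to0\quad\text{near }o\text{ as }\epsilon\to0 .
\end{equation}
We need the following result, \cite[Th\'eor\`eme 1.1]{Hi}, which for polynomials is due to Vasconcelos. \emph{If $n$ holomorphic germs vanish at $0\in\C^n$ and their common zero set has positive dimension there, then their Jacobian determinant belongs to the ideal that they generate.}

\begin{thm}\label{converse}
Let the cut-offs be increasing. Then $T_I(\epsilon)$ has a weak limit in some neighborhood of $o$, as $\epsilon\to0$ unrestrictedly, if and only if \eqref{CI} or \eqref{degenerate} holds. In the second case the limit is zero near $o$. In particular, if the limit exists and has $o$ in its support, then \eqref{CI} holds.
\end{thm}

\begin{proof}
We may assume that $I\ne\emptyset$, since otherwise \eqref{CI} always holds. Condition \eqref{CI} is sufficient by Theorem \ref{single}, or by \cite{BS}. Since
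\[
\ii\partial\debar\log(|f_i|^2+\epsilon_i)=\frac{\epsilon_i|f_i|^2}{(|f_i|^2+\epsilon_i)^2}\,\gamma_i ,
\]
Proposition \ref{dom} shows that \eqref{degenerate} implies $T_I(\epsilon)\to0$ and $R_I(\epsilon)\to0$ near $o$.

We also note that \eqref{degenerate} holds as soon as $S_I(\epsilon)\to0$ near $o$. Indeed, \eqref{cover} then shows that $v_I(\U\cap\Sigma_r)\to0$ as $r\to0$. These masses are bounded by Proposition \ref{asymp}(a). Summing over dyadic shells as in the proof of \eqref{key}, we get \eqref{degenerate} by dominated convergence. The same argument applies to the tuple $f_I$ at any point of $Z_I$.

Suppose now that $T_I(\epsilon)$ converges near $o$ and that \eqref{degenerate} fails. Multiply by the $f_k$ with $k\notin I$, and let the corresponding $\epsilon_k$ tend to zero first. We see that $R_I(\epsilon)$ converges unrestrictedly to a $\debar$-closed current $R$. For each $i\in I$ we may let $\epsilon_i$ tend to zero first, and since $\debar\chi_i^\epsilon\to0$ this gives
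\begin{equation}\label{ann}
f_iR=0,\qquad i\in I.
\end{equation}
In particular $R$ is supported in $Z_I$. Put $p=\#I$. The forms $S_I(\epsilon)$ also converge unrestrictedly. By Lemma \ref{lelong} their limit is $(2\pi)^p[\Gamma]$, where $\Gamma$ is an effective cycle of codimension $p$. By the preceding paragraph, $R$ is supported in $|\Gamma|$, and $o\in|\Gamma|$.

We claim that $\dim_oZ_I=n-p$. Choose coordinates $(z',z'')\in\C^p\times\C^{n-p}$ such that $o$ is isolated in $|\Gamma|\cap\{z''=0\}$. If the claim is false, then the $n$ functions $(f_I,z'')$ have a non-isolated zero at $o$. By the result quoted above,
\begin{equation}\label{jac}
h_0:=\det\frac{\partial f_I}{\partial z'}=\sum_{i\in I}A_if_i+\sum_kB_kz_k''
\end{equation}
near $o$, with $A_i$ and $B_k$ holomorphic. Take a small polydisc $\Delta'\times\Delta''$ such that the projection $\mathrm{pr}$ to $\Delta''$ is proper on $|\Gamma|$. For holomorphic $h$, the push-forward
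\[
\tau(h)=\mathrm{pr}_*(hR\wedge dz')
\]
is a $\debar$-closed $(0,0)$-current, and hence a holomorphic function on $\Delta''$. Up to a non-zero factor, $\tau(h_0)$ equals $\mathrm{pr}_*[\Gamma]$. This is the degree of $\Gamma$ over $\Delta''$, a positive constant. On the other hand, \eqref{ann} and \eqref{jac} give $\tau(h_0)=\sum_kz_k''\tau(B_k)$, which vanishes at $0$. This contradiction proves the claim.

It follows that the $Z_i$, $i\in I$, meet properly near $o$. Suppose that some $f_k$ with $k\notin I$ vanishes on a component of the germ of $Z_I$ at $o$. Then the proof of Theorem \ref{criterion}, with $J=I$ and $j=k$, produces two different iterated limits of $T_I$. Hence no such $k$ exists, and \eqref{CI} holds.
\end{proof}

\begin{remark}
Condition \eqref{degenerate} can be checked on the resolution. It holds if and only if, in each chart where $v_I\ne0$, some $\alpha_i$ with $i\in I$ vanishes on $F_0=\{l;\ a_{I,l}=0\}$. If there is such an $i$, then Lemma \ref{poly} with $\alpha_0=\alpha_i$ has $\omega>0$, so the masses of the shells tend to zero. If there is none, then in the variables $y$ of that lemma the cubes $R\one+\tau\one_{F_0}+[0,1]^n$ have mass bounded below, while $f_I\to0$ on them as $\tau\to\infty$. An example satisfying \eqref{degenerate} is $f_I=(z_1,z_1+z_1^2z_2)$ in $\C^2$, for which $df_1\wedge df_2/(f_1f_2)$ has no pole at the origin.
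\end{remark}

At an isolated zero, the rate of convergence is given by a classical invariant. Recall that the \L ojasiewicz exponent of $f=(f_1,\dots,f_n)$ is the least $L$ such that $|f(z)|\gtrsim|z|^L$ near $0$. It is greater than $1$ unless the zero is simple.

\begin{cor}\label{loj}
Let $f=(f_1,\dots,f_n)$ have an isolated zero at $0$ with \L ojasiewicz exponent $L>1$, and let $R=R_{\{1,\dots,n\}}$. For test forms supported near $0$,
\[
|R(\epsilon).\varphi-R(0).\varphi|\le C\|\varphi\|_M|\epsilon|^{1/L}.
\]
If the cut-offs are increasing and equal to $1$ near infinity, then no larger exponent is possible.
\end{cor}

\begin{proof}
Let $J=\{1,\dots,n\}\setminus\{j\}$. By Stokes' theorem and Proposition \ref{dom},
\[
\Big|\epsilon_j\frac{\partial}{\partial\epsilon_j}R(\epsilon).\varphi\Big|\lesssim\|\varphi\|_M
\int\Big(\int_{\U\cap\{f_J=w\}}\frac{\epsilon_j\,\beta}{|f_j|^2+\epsilon_j}\Big)
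\prod_{i\in J}\frac{\epsilon_i}{(|w_i|^2+\epsilon_i)^2}\,dV(w).
\]
The outer measure has constant total mass. Generic linear functions have bounded degree on the curves $\{f_J=w\}$. So these curves have area $O(s^2)$ in the ball $|z|\le s$.

Split $\U$ according to the least $k\ge0$ with $\max_i|f_i|^2\le2^k|\epsilon|$. In the $k$-th part the curves have area $O((2^k|\epsilon|)^{1/L})$. In this part, either $\epsilon_j/(|f_j|^2+\epsilon_j)=O(2^{-k})$, or $w$ lies in a set of mass $O(2^{-k})$ for the outer measure. Since $L>1$, the sum over $k$ is $O(|\epsilon|^{1/L})$. Integrating along the segment from $0$ to $\epsilon$ gives the estimate.

For the last statement, let $\varphi=\rho|z|^2df_1\wedge\dots\wedge df_n$, where $\rho=1$ near $0$. For small $\epsilon$, the number $R(\epsilon).\varphi$ is a non-zero constant times an average of the means over tori of
\[
\Theta(w)=\sum_{f(z)=w}|z|^2 .
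\]
This function is continuous, non-negative and plurisubharmonic, and $\Theta(0)=0$. Let all $\epsilon_i=\delta$. The tori with all $|w_i|^2\asymp\delta$ carry a fixed positive part of the average. Poisson's inequality therefore gives $\Theta(w)\lesssim|R(\epsilon).\varphi|$ for $|w|^2\le c\delta$. As $R(0).\varphi=0$, an estimate with exponent $\omega$ implies $|z|^2\le\Theta(f(z))\lesssim|f(z)|^{2\omega}$. Hence $\omega\le1/L$.
\end{proof}

\section{The exponents in the Passare-Tsikh example}\label{example}

The functions of \cite{PT} are $f_1=z_1^4$ and $f_2=z_1^2+z_2^2+z_1^3$. In \cite[Section 7]{S} the exponent $1/8$ is obtained at the origin for one particular test form. The multiplicity is $8$, so Theorem \ref{mult} gives this exponent for all test forms. The true exponents are larger.

Blow up the origin. Let $E$ be the exceptional curve, $C_0$ the strict transform of $\{z_1=0\}$, and $C_\pm$ the strict transforms of the two branches of $\{f_2=0\}$. The last three curves cross $E$ transversally at distinct points. The form $dz_1\wedge dz_2$ vanishes to order one on $E$. The partial derivatives of $f_2$ generate the maximal ideal, which becomes principal. This single blow-up thus provides our charts, and the orders along the curves are as follows.
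\[
\begin{array}{c|ccccc}
&\alpha_1&\alpha_2&a_\emptyset&a_{\{1\}}&a_{\{2\}}\\ \hline
E&4&2&2&1&1\\
C_0&4&0&1&0&1\\
C_\pm&0&1&1&1&0
\end{array}
\]
At each crossing the two vectors $(\alpha_{1l},\alpha_{2l})$ are independent, so $\nu=0$ in \eqref{recipe} whenever $J\ne\emptyset$. We find that
\[
\Omega_{\{2\},1}=\Omega_{\emptyset,1}=\delta^{1/4},\qquad
\Omega_{\{1\},2}=\delta^{1/2},\qquad
\Omega_{\emptyset,2}=\delta\log(e+1/\delta).
\]
For arbitrary cut-offs, all $I$, and all test forms supported near the origin, Theorem \ref{main} gives
\[
|T_I(\epsilon).\varphi-T_I(\epsilon').\varphi|\le C\|\varphi\|_M\big(|\epsilon_1-\epsilon_1'|^{1/4}+|\epsilon_2-\epsilon_2'|^{1/2}\big).
\]
By Theorem \ref{single}, neither exponent can be improved for any of the three products that contain a residue factor.

\end{document}
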